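# A short proof of existence for low-regularity McKean–Vlasov dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract:** Crowell showed that smoothed particle systems with common noise lead to solutions of the McKean–Vlasov martingale problem when the drift is bounded and is continuous in the measure only for $\mathbb L^1$-convergence of densities. He also showed that these solutions have densities in a Bessel potential space. His argument extends over three papers. We give a self-contained proof based on one elementary inequality for the finite particle system, which compares two mollifications of the empirical measure in $\mathbb L^1$. Both the regularity of the limit and the convergence of the drift follow from it. The proof also allows the particle number $n$ and the mollification width $\delta$ to be sent to their limits together, provided that $n\delta^d\to\infty$.

## INTRODUCTION

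We consider the *common noise McKean–Vlasov martingale problem* $\mathrm{MP}(\nu,\mathscr A,\mathscr Q)$. A solution is the law of a continuous flow $\Lambda$ of random probability measures on $\mathbb R^d$ such that

$$\Lambda_t=\nu+\int_0^t\mathscr A_s(\Lambda_s)\,\mathrm ds+M_t,\qquad \langle\!\langle M\rangle\!\rangle_t=\int_0^t\mathscr Q_s(\Lambda_s)\,\mathrm ds,\tag{1}$$

where $M$ is a distribution-valued martingale. The maps $\mathscr A$ and $\mathscr Q$ are built from a drift $b$ and Hölder-continuous diffusion coefficients $\sigma,\bar\sigma$, with $\sigma$ elliptic. The drift may depend on the density of $\Lambda_t$ pointwise. Narrow convergence of approximations is then too weak to identify their limit.

The main theorem of Crowell [6, Thm. 1.9] solves (1) by means of $n$-particle systems whose drift is mollified at a scale $\delta$. Every law obtained by letting first $n\to\infty$ and then $\delta\to0$ is a solution, and its marginals have densities with a quantitative fractional Sobolev bound. The only proof we know has three parts. The regularity comes from [4], and the limit $n\to\infty$ is identified with the help of [5]. Then [6] removes the mollification, using time-regularity of the densities and tightness in a second topology.

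We reprove this theorem, including the regularity bound, without using any result of [4, 5, 6]. Let $\mu_t$ be the empirical measure of the $n$ particles and $(h_\varepsilon)$ the mollifier. We show that for some $\alpha>0$, every ball $D$ and all $0<\eta\le\varepsilon\le1$,

$$\mathbb E\,\|\mu_t*h_\eta-\mu_t*h_\varepsilon\|_{\mathbb L^1(D)}\le c\,\frac{\varepsilon^\alpha}{\sqrt t}+c\,\Big(\frac{|D|}{n\eta^d}\Big)^{1/2}.\tag{2}$$

The proof of (2) freezes the coefficients over a short time interval. This device is due to Fournier and Printems [10], and Crowell [4] adapted it to particle systems with common noise. Our simplification is to finish the estimate *at finite $n$, in mean and in $\mathbb L^1$*. This has two consequences.

First, the norm in (2) is at most $2$, so its first moment controls all the others. The Sobolev bound then amounts to summing a geometric series. Second, the choice $\eta=\delta$ controls the very density that is fed into the drift. We can therefore go from the particle systems to (1) in a single limit, without solving a smoothed mean-field problem on the way.

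**Organization**

Section 1 states the assumptions and the main result, Theorem 1.5. Section 2 records standard facts about the particle systems. Section 3 proves (2) and the regularity bound, Section 4 deduces convergence in $\mathbb L^1$, and Section 5 completes the proof. Sections 6 and 7 contain examples and a comparison with earlier work.

**Notation**

- $\mathcal S$ is the Schwartz space on $\mathbb R^d$, $\mathcal S'$ its strong dual, and $\mathbf M_1^+\subseteq\mathcal S'$ the set of probability measures. We write $\lambda[f]=\int f\,\mathrm d\lambda$, and we identify an absolutely continuous measure with its density.
- $\|\cdot\|_r$ is the norm of $\mathbb L^r(\mathbb R^d)$, and $1/r+1/r'=1$. The Bessel potential space $\mathsf H^w_r$ has the norm $\|(1-\Delta)^{w/2}f\|_r$, and $\|f\|_{W^{1,r}}=\|f\|_r+\|\nabla f\|_r$.
- We write $b_t(\lambda)$ for the function $b_t(\cdot,\lambda)$, and likewise for the other coefficients.
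- The constant $c$ may vary between occurrences. It depends only on the dimensions, $T$, $h$, the bounds in the assumptions and any exponents that have been fixed. Further dependence is shown by a subscript.

## 1 SETUP AND MAIN RESULT

### 1.1 The particle systems

Fix $T<\infty$ and $d,m\in\mathbb N$. Let either $\rho(x)=|x|$ or $\rho(x)=|x|\wedge2$, and set

$$\mathcal P:=\{\lambda\in\mathbf M_1^+:\lambda[\rho]<\infty\},\qquad \mathsf d(\lambda,\lambda'):=\inf\{\mathbb E\,\rho(U-U'):U\sim\lambda,\ U'\sim\lambda'\}.$$

The first choice gives the distance $\mathbb W_1$. The second gives the bounded Lipschitz distance on all of $\mathbf M_1^+$. In both cases $(\mathcal P,\mathsf d)$ is complete and separable, and convergence in it means narrow convergence together with uniform integrability of $\rho$ [19, Thms. 6.9 and 6.18].

For $K\in\mathbf C_c^\infty(\mathbb R^d)$ and $1\le r<\infty$, we have $\|K(\cdot-x)-K(\cdot-y)\|_r\le c_K\,\rho(x-y)$. Integrating against a coupling gives

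$$\|\lambda*K-\lambda'*K\|_r\le c_K\,\mathsf d(\lambda,\lambda').\tag{1.1}$$

The coefficients $b,\sigma,\bar\sigma$ are bounded measurable functions on $[0,T]\times\mathbb R^d\times\mathbf M_1^+$, with values in $\mathbb R^d$, $\mathbb R^{d\times d}$ and $\mathbb R^{d\times m}$ respectively. The following assumptions hold throughout.

**Assumption 1.1** | The initial positions are independent with common law $\nu\in\mathcal P$.

**Assumption 1.2** | There are $\kappa,\beta>0$ and $C<\infty$ such that for all $t\in[0,T]$, $x,x'\in\mathbb R^d$ and $\lambda,\lambda'\in\mathcal P$:

(E) $\ (\sigma_t\sigma_t^{\mathsf T})(x,\lambda)\ge\kappa I$;

(H) $\ |\sigma_t(x,\lambda)-\sigma_t(x',\lambda')|+|\bar\sigma_t(x,\lambda)-\bar\sigma_t(x',\lambda')|\le C\big(|x-x'|^\beta+\mathsf d(\lambda,\lambda')^\beta\big)$.

**Assumption 1.3** | If probability densities $f_k$ converge to $f$ in $\mathbb L^1$, then $b_t(f_k)\to b_t(f)$ in $\mathbb L^1_{\rm loc}$ for every $t$.

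Since the coefficients are bounded, we may take $\beta\le1$. We put

$$\alpha:=\frac{\beta}{2+\beta}.$$

These are the hypotheses of [6, Thm. 1.9], except that we need neither a density for $\nu$ nor time-regularity of $\bar\sigma$. For $\mathsf d=\mathbb W_1$, the condition $\nu\in\mathcal P$ asks for a first moment. This is implicit in [6], where the bound (1.6) presupposes moments of all orders, and Section 6 shows that the theorem is false without it. For the bounded Lipschitz distance, no moment is needed.

As in [6], Lebesgue measurability in $(t,x)$ suffices. The drift is only ever integrated against $\mathrm dt\,\mathrm dx$, and $\sigma,\bar\sigma$ are continuous in $(x,\lambda)$, so we may work with Borel versions.

Let $h\in\mathbf C_c^\infty(\mathbb R^d)$ be a symmetric probability density. For $\delta>0$, set $h_\delta(x):=\delta^{-d}h(x/\delta)$ and $b^\delta_t(\lambda):=b_t(\lambda)*h_\delta$, so that $\|b^\delta\|_\infty\le\|b\|_\infty$. The *$\delta$-smoothed $n$-particle system* is

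$$\mathrm dX^i_t=b^\delta_t(X^i_t,\mu_t*h_\delta)\,\mathrm dt+\sigma_t(X^i_t,\mu_t)\,\mathrm dB^i_t+\bar\sigma_t(X^i_t,\mu_t)\,\mathrm dZ_t,\qquad \mu_t=\frac1n\sum_{i=1}^n\delta_{X^i_t}.\tag{1.2}$$

Here $(B^1,\dots,B^n,Z)$ is a standard Brownian motion for a filtration $(\mathcal G_t)$ to which the particles are adapted.

As an equation in $\mathbb R^{nd}$, (1.2) has bounded measurable coefficients. Its diffusion matrix is uniformly elliptic and is continuous in space, uniformly in time. It therefore has a weak solution, unique in law [18, Thm. 7.2.1]. We write $\mathbb E$ for the corresponding expectation.

### 1.2 The measure flow and the martingale problem

Let $\Omega:=\mathbf C([0,T];\mathcal S')$, with the topology of convergence uniformly in time and on bounded subsets of $\mathcal S$. Let $\Lambda$ be the coordinate process, $\mathcal F$ the $\sigma$-algebra it generates, and $\mathbb F$ its right-continuous natural filtration. We denote the law of the flow $\mu$ in (1.2) by $\mathbf P^{n,\delta}$, with expectation $\mathbf E^{n,\delta}$.

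With $a:=\sigma\sigma^{\mathsf T}+\bar\sigma\bar\sigma^{\mathsf T}$, define for $\lambda\in\mathbf M_1^+$ and $\phi,\psi\in\mathcal S$

$$\mathscr A_t(\lambda)[\phi]:=\lambda\big[b_t(\lambda)\cdot\nabla\phi+\tfrac12a_t(\lambda):\nabla^2\phi\big],\tag{1.3}$$

$$\mathscr Q_t(\lambda)[\phi,\psi]:=\lambda[\bar\sigma_t(\lambda)^{\mathsf T}\nabla\phi]\cdot\lambda[\bar\sigma_t(\lambda)^{\mathsf T}\nabla\psi].\tag{1.4}$$

We define $\mathscr A^\delta$ by replacing $b_t(\lambda)$ in (1.3) with $b^\delta_t(\lambda*h_\delta)$.

**Definition 1.4** | A probability measure $\mathbf P$ on $(\Omega,\mathcal F)$ *solves* $\mathrm{MP}(\nu,\mathscr A,\mathscr Q)$ if $\Lambda$ is $\mathbf P$-a.s. $\mathbf M_1^+$-valued with $\Lambda_0=\nu$, and the processes

$$M_t[\phi]:=\Lambda_t[\phi]-\Lambda_0[\phi]-\int_0^t\mathscr A_u(\Lambda_u)[\phi]\,\mathrm du,\qquad\phi\in\mathcal S,\tag{1.5}$$

are continuous square-integrable $(\mathbb F,\mathbf P)$-martingales with $\langle M[\phi],M[\psi]\rangle_t=\int_0^t\mathscr Q_u(\Lambda_u)[\phi,\psi]\,\mathrm du$.

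A solution satisfies (1) with Bochner integrals, which is the formulation in [6]. Indeed, let $H:=\mathsf H_2^{-\ell}$ with $\ell>2+d/2$. By the Sobolev embedding, $\mathscr A_u(\Lambda_u)$ and $\mathscr Q_u(\Lambda_u)$ are bounded in the separable Hilbert spaces $H\hookrightarrow\mathcal S'$ and $H\otimes H$. They are weakly measurable, hence Bochner integrable by Pettis' theorem. In particular, $M$ has continuous paths in $\mathcal S'$.

### 1.3 Main result

Given $\delta_k\to0$, choose for each $k$ a narrow cluster point $\mathbf P^{\infty,k}$ of $(\mathbf P^{n,\delta_k})_{n\in\mathbb N}$ on $\Omega$. Any narrow cluster point of $(\mathbf P^{\infty,k})_{k\in\mathbb N}$ is called a *successive cluster point*. In [6], convergence in $\mathbb L^p([0,T];\mathbb L^1)$ is required as well. Remark 4.2 shows that this is automatic.

We call $\mathbf P$ a *joint limit* if $\mathbf P^{n_k,\delta_k}\to\mathbf P$ narrowly on $\Omega$ for some sequence with

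$$\delta_k\to0\qquad\text{and}\qquad n_k\delta_k^d\to\infty.\tag{1.6}$$

**Theorem 1.5** | *Under Assumptions 1.1–1.3, successive cluster points exist. Let $\mathbf P$ be any successive cluster point or, more generally, any joint limit. Then:*

*1) $\mathbf P$ solves $\mathrm{MP}(\nu,\mathscr A,\mathscr Q)$.*

*2) For every $1\le q<\infty$, there are $r\in(1,\infty)$, $w>0$, $\gamma\in(0,1)$ and $c<\infty$, none depending on $\mathbf P$, for which the following holds. There is a jointly measurable $p:(0,T]\times\Omega\to\mathsf H^w_r$ such that $p(t)$ is the density of $\Lambda_t$, both $\mathbf P$-a.s. for every $t\in(0,T]$ and $(\mathrm dt\otimes\mathrm d\mathbf P)$-a.e. The map $t\mapsto p(t)\in\mathbb L^q(\mathbf P;\mathsf H^w_r)$ is continuous, hence strongly measurable, and*

$$\big\|\|p(t)\|_{\mathsf H^w_r}\big\|_{\mathbb L^q(\mathbf P)}\le c\,t^{-\gamma}\le c\,(1\wedge t)^{-\gamma}\qquad\text{for all }t\in(0,T].\tag{1.7}$$

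It is enough to prove part 2) for $q\ge2$. In that case we show that one can take $\gamma=1/(2q)$ and any $w>0$, $r>1$ with

$$w+\frac d{r'}<\frac\alpha q.\tag{1.8}$$

### 1.4 Strategy of proof

**Step 1 — One limit instead of two.** The laws $\mathbf P^{n,\delta}$ lie in a compact metrizable set. A diagonal choice therefore exhibits every successive cluster point as a joint limit (Corollary 2.2).

**Step 2 — The key inequality.** After freezing the coefficients, the particles are conditionally independent and Gaussian. Three elementary bounds then give (2) (Proposition 3.1).

**Step 3 — Two uses of the inequality.** With $n\to\infty$ and dyadic scales, (2) gives (1.7) (Proposition 3.2). With $\eta=\delta_k$, it shows that $\mu_t*h_{\delta_k}$ converges in $\mathbb L^1$ (Proposition 4.1).

**Step 4 — The limit.** This is the mode of convergence in Assumption 1.3. Bounded convergence therefore carries the martingale property to the limit (Section 5).

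## 2 SMOOTHED MARTINGALE PROBLEM AND TIGHTNESS

### 2.1 Martingales of the particle systems

For $\phi\in\mathcal S$, define $M^\delta[\phi]$ by (1.5) with $\mathscr A^\delta$ in place of $\mathscr A$, and set

$$N^\delta_t[\phi]:=M^\delta_t[\phi]^2-\int_0^t\mathscr Q_u(\Lambda_u)[\phi,\phi]\,\mathrm du.$$

Define $N[\phi]$ from $M[\phi]$ in the same way. On $\mathbf M_1^+$-valued paths, these four processes and their integrands are bounded by a constant $c_\phi$.

By Itô's formula, $M^\delta_t[\phi]$ evaluated along the flow $\mu$ equals

$$\int_0^t\mu_u[\bar\sigma_u(\mu_u)^{\mathsf T}\nabla\phi]\cdot\mathrm dZ_u+\frac1n\sum_{i=1}^n\int_0^t\big(\sigma_u(\mu_u)^{\mathsf T}\nabla\phi\big)(X^i_u)\cdot\mathrm dB^i_u.$$

The two terms are orthogonal martingales. The first has quadratic variation $\int_0^t\mathscr Q_u(\mu_u)[\phi,\phi]\,\mathrm du$, and that of the second is at most $c_\phi/n$. Hence, for $s\le t$ and every measurable function $G$ of $(\Lambda_u)_{u\le s}$ with $|G|\le1$,

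$$\mathbf E^{n,\delta}\big[(M^\delta_t[\phi]-M^\delta_s[\phi])G\big]=0,\qquad\big|\mathbf E^{n,\delta}\big[(N^\delta_t[\phi]-N^\delta_s[\phi])G\big]\big|\le\frac{c_\phi}n.\tag{2.1}$$

### 2.2 Tightness and reduction to joint limits

We have $\mathsf d(\mu_t,\mu_s)\le\frac1n\sum_i|X^i_t-X^i_s|$. Since the coefficients are bounded, the Burkholder–Davis–Gundy and Jensen inequalities give

$$\mathbb E|X^i_t-X^i_s|^4+\mathbb E\,\mathsf d(\mu_t,\mu_s)^4\le c\,|t-s|^2.\tag{2.2}$$

The Polish space $\Omega_{\mathcal P}:=\mathbf C([0,T];\mathcal P)$ embeds continuously into $\Omega$. Countably many of the coordinates $\Lambda_t[\phi]$ separate the points of $\Omega$. By the Lusin–Souslin theorem [14, Thm. 15.1], the Borel subsets of $\Omega_{\mathcal P}$ therefore belong to $\mathcal F$. We may thus identify laws on $\Omega_{\mathcal P}$ with laws on $\Omega$ that are carried by $\Omega_{\mathcal P}$.

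**Lemma 2.1** | *The family $\{\mathbf P^{n,\delta}:n\in\mathbb N,\ \delta>0\}$ has the same narrow closure $\mathcal K$ on $\Omega_{\mathcal P}$ as on $\Omega$. The two narrow topologies agree on $\mathcal K$ and make it compact and metrizable.*

**Proof** Since $\rho(X^i_t)\le\rho(X^i_0)+|X^i_t-X^i_0|$, Assumption 1.1 and (2.2) show that the variables $\rho(X^i_t)$ are uniformly integrable. The laws of the $X^i_t$ are tight for the same reason. Hence

$$\theta(R):=\sup_{n,\delta,t}\mathbb E\,\mu_t[\rho\,\mathbb 1_{\{|x|>R\}}]\longrightarrow0\qquad\text{as }R\to\infty.$$

Given $\varepsilon>0$, choose $R_j\ge1$ with $\theta(R_j)\le4^{-j}\varepsilon$. The set of all $\lambda$ with $\lambda[\rho\,\mathbb 1_{\{|x|>R_j\}}]\le2^{-j}$ for every $j\ge1$ is relatively compact in $\mathcal P$. By Markov's inequality, it contains $\mu_t$ with probability at least $1-\varepsilon$. So the time marginals are tight.

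By (2.2) and Kolmogorov's criterion for metric spaces [11, Thm. A.10], the $\frac18$-Hölder constant of $\mu$ is bounded in $\mathbb L^4$, uniformly in $n$ and $\delta$. The Arzelà–Ascoli theorem now gives tightness on $\Omega_{\mathcal P}$. The closure $\mathcal K$ taken there is thus compact and metrizable.

The inclusion of $\mathcal K$ into the laws on $\Omega$ is continuous and injective. Its target is Hausdorff, because bounded continuous functions of finitely many coordinates determine a law. The inclusion is therefore a homeomorphism onto a closed set. □

**Corollary 2.2** | *Successive cluster points exist, and each of them is a joint limit.*

**Proof** Existence follows from the compactness of $\mathcal K$. Let $\mathbf P$ be a successive cluster point. After passing to a subsequence, $\mathbf P^{\infty,k}\to\mathbf P$. Fix a metric on $\mathcal K$, and choose $n_k\ge k\delta_k^{-d}$ such that $\mathbf P^{n_k,\delta_k}$ is within distance $1/k$ of $\mathbf P^{\infty,k}$. Then $\mathbf P^{n_k,\delta_k}\to\mathbf P$ and (1.6) holds. □

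## 3 REGULARITY ESTIMATES

### 3.1 An estimate for finitely many particles

**Proposition 3.1** | *For all $n\in\mathbb N$, $\delta>0$, $t\in(0,T]$, $0<\eta\le\varepsilon\le1$ and every ball $D\subseteq\mathbb R^d$ of volume $|D|$,*

$$\mathbb E\,\|\mu_t*(h_\eta-h_\varepsilon)\|_{\mathbb L^1(D)}\le c\,t^{-1/2}\varepsilon^\alpha+c\,\Big(\frac{|D|}{n\eta^d}\Big)^{1/2}.\tag{3.1}$$

**Proof** **Step 1 — Freezing.** Let $0<\tau\le t$ and $s:=t-\tau$. Following [10] and [4], set

$$Y^i:=X^i_s+\int_s^t\sigma_u(X^i_s,\mu_s)\,\mathrm dB^i_u+\int_s^t\bar\sigma_u(X^i_s,\mu_s)\,\mathrm dZ_u.$$

The Itô isometry, (H), (2.2) and $\beta\le1$ give

$$\mathbb E|X^i_t-Y^i|\le\|b\|_\infty\tau+c\Big(\int_s^t\mathbb E\big[|X^i_u-X^i_s|^{2\beta}+\mathsf d(\mu_u,\mu_s)^{2\beta}\big]\mathrm du\Big)^{1/2}\le c\,\tau^{(1+\beta)/2}.\tag{3.2}$$

Let $\mathcal H:=\mathcal G_s\vee\sigma(Z_u-Z_s:s\le u\le t)$. Both integrands in $Y^i$ are $\mathcal G_s$-measurable, so the $\mathrm dZ$-integral is $\mathcal H$-measurable. The increments of $B^1,\dots,B^n$ after time $s$ are independent of one another and of $\mathcal H$. Given $\mathcal H$, the variables $Y^1,\dots,Y^n$ are therefore independent and Gaussian, with covariances

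$$\Sigma_i=\int_s^t(\sigma_u\sigma_u^{\mathsf T})(X^i_s,\mu_s)\,\mathrm du\ge\kappa\tau I.$$

Let $g_i$ be the conditional density of $Y^i$ and $m_i$ its mean. Since $\nabla g_i(y)=-\Sigma_i^{-1}(y-m_i)g_i(y)$, the Cauchy–Schwarz inequality gives, for $z\in\mathbb R^d$,

$$\|g_i(\cdot-z)-g_i\|_1\le\|z\cdot\nabla g_i\|_1\le(z^{\mathsf T}\Sigma_i^{-1}z)^{1/2}\le\frac{|z|}{\sqrt{\kappa\tau}}.\tag{3.3}$$

**Step 2 — Neighbouring scales.** Suppose that $\varepsilon/2\le\eta\le\varepsilon$, and let $K:=h_\eta-h_\varepsilon$. Then

$$\int K\,\mathrm dz=0,\qquad\|\nabla K\|_1\le\frac c\varepsilon,\qquad\int|z||K(z)|\,\mathrm dz\le c\,\varepsilon,\qquad\|K\|_2^2\le\frac c{\varepsilon^d}.$$

Split $\mu_t*K=I_1+I_2+I_3$, where

$$I_1:=\frac1n\sum_i\big(K(\cdot-X^i_t)-K(\cdot-Y^i)\big),\qquad I_2:=\frac1n\sum_iK*g_i,\qquad I_3:=\frac1n\sum_i\big(K(\cdot-Y^i)-K*g_i\big).$$

For the first term, (3.2) gives

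$$\mathbb E\|I_1\|_1\le\|\nabla K\|_1\,\frac1n\sum_i\mathbb E|X^i_t-Y^i|\le c\,\varepsilon^{-1}\tau^{(1+\beta)/2}.$$

For the second, $\int K\,\mathrm dz=0$ implies $K*g_i=\int K(z)\big(g_i(\cdot-z)-g_i\big)\mathrm dz$. So (3.3) gives

$$\|I_2\|_1\le c\,\varepsilon\,\tau^{-1/2}.$$

For the third, the summands of $I_3(x)$ are independent and centred given $\mathcal H$, for each fixed $x$. Hence $\mathbb E[I_3(x)^2]\le n^{-2}\sum_i\mathbb E[K(x-Y^i)^2]$. Integrating in $x$ gives $\mathbb E\|I_3\|_2^2\le\|K\|_2^2/n$, and by Cauchy–Schwarz,

$$\mathbb E\|I_3\|_{\mathbb L^1(D)}\le c\,\Big(\frac{|D|}{n\varepsilon^d}\Big)^{1/2}.$$

Now choose $\tau:=t\,\varepsilon^{4/(2+\beta)}\le t$. The first two bounds become $c\,t^{(1+\beta)/2}\varepsilon^\alpha$ and $c\,t^{-1/2}\varepsilon^\alpha$. As $t\le T$, we obtain

$$\mathbb E\|\mu_t*K\|_{\mathbb L^1(D)}\le c\,t^{-1/2}\varepsilon^\alpha+c\,(|D|/n)^{1/2}\varepsilon^{-d/2}.\tag{3.4}$$

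**Step 3 — General scales.** Put $\varepsilon_j:=2^{-j}\varepsilon$, and choose $J\ge0$ with $\varepsilon_J/2<\eta\le\varepsilon_J$. Apply (3.4) to each consecutive pair in the list $\varepsilon_0,\dots,\varepsilon_J,\eta$ and add the results. Since $\sum_{j\le J}\varepsilon_j^\alpha\le c\,\varepsilon^\alpha$ and $\sum_{j\le J}\varepsilon_j^{-d/2}\le c\,\eta^{-d/2}$, this gives (3.1). □

### 3.2 Regularity of the limit

**Proposition 3.2** | *Let $\mathbf P^{n_k,\delta_k}\to\mathbf P$, where $n_k\to\infty$ and the $\delta_k>0$ are arbitrary. Then $\mathbf P$ satisfies part 2) of Theorem 1.5. Moreover, for $t\in(0,T]$ and $0<\varepsilon\le1$,*

$$\mathbf E^{\mathbf P}\|\Lambda_t-\Lambda_t*h_\varepsilon\|_1\le c\,t^{-1/2}\varepsilon^\alpha.\tag{3.5}$$

**Proof** By Lemma 2.1, the laws converge on $\Omega_{\mathcal P}$. By (1.1), the function $\lambda\mapsto\|\lambda*(h_\eta-h_\varepsilon)\|_{\mathbb L^1(D)}$ is continuous on $\mathcal P$, and it is bounded by $2$. Letting $k\to\infty$ in (3.1) and then $D\uparrow\mathbb R^d$ gives

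$$\mathbf E^{\mathbf P}\|\Lambda_t*(h_\eta-h_\varepsilon)\|_1\le c\,t^{-1/2}\varepsilon^\alpha\qquad\text{for }0<\eta\le\varepsilon\le1.\tag{3.6}$$

Fix $q\ge2$ and $w,r$ as in (1.8). Let $K_0:=h$ and $K_j:=h_{2^{-j}}-h_{2^{1-j}}$ for $j\ge1$, and set $f_j(t):=\Lambda_t*K_j$. Because $\Lambda_t$ is a probability measure, each of the following norms of $f_j(t)$ is at most that of $K_j$:

$$\|f_j(t)\|_1\le2,\qquad\|f_j(t)\|_\infty\le c\,2^{jd},\qquad\|f_j(t)\|_{W^{1,r}}\le c\,2^{j(1+d/r')}.$$

We use $\|f\|_r\le\|f\|_1^{1/r}\|f\|_\infty^{1/r'}$ together with the classical inequality

$$\|f\|_{\mathsf H^w_r}\le c\,\|f\|_r^{1-w}\|f\|_{W^{1,r}}^w,\qquad0<w<1<r<\infty;$$

see [3, Thms. 6.2.3 and 6.4.5]. They yield

$$\|f_j(t)\|_{\mathsf H^w_r}\le c\,2^{j(w+d/r')}\|f_j(t)\|_1^{(1-w)/r}\le c\,2^{j(w+d/r')}\|f_j(t)\|_1^{1/q}.$$

The last step uses $\|f_j(t)\|_1\le2$ and $(1-w)/r\ge1-w-1/r'\ge1/2\ge1/q$, which follows from (1.8).

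By (3.6), we have $\mathbf E^{\mathbf P}\|f_j(t)\|_1\le c\,t^{-1/2}2^{-j\alpha}$ for $j\ge1$. This also holds for $j=0$, since $t\le T$. Therefore

$$\big\|\|f_j(t)\|_{\mathsf H^w_r}\big\|_{\mathbb L^q(\mathbf P)}\le c\,t^{-1/(2q)}\,2^{-j(\alpha/q-w-d/r')},\tag{3.7}$$

which is summable in $j$ by (1.8).

For each $t>0$, the series $\sum_jf_j(t)$ thus converges in $\mathsf H^w_r$, $\mathbf P$-a.s. Let $p(t,\omega)$ be its sum if $\omega\in\Omega_{\mathcal P}$ and the series converges, and $0$ otherwise. The partial sums are $\Lambda_t*h_{2^{-J}}$, which tend to $\Lambda_t$ in $\mathcal S'$. So $p(t,\omega)$ is the density of $\Lambda_t(\omega)$ wherever the series converges. Summing (3.7) gives (1.7) with $\gamma=1/(2q)$.

By (1.1) for $K_j$ and $\nabla K_j$, each $f_j$ is a bounded continuous map $[0,T]\times\Omega_{\mathcal P}\to W^{1,r}\hookrightarrow\mathsf H^w_r$. Hence $p$ is jointly measurable, and Fubini's theorem gives the $(\mathrm dt\otimes\mathrm d\mathbf P)$-a.e. statement. It also follows that each $t\mapsto f_j(t)$ is continuous in $\mathbb L^q(\mathbf P;\mathsf H^w_r)$. By (3.7), the series converges in that space locally uniformly on $(0,T]$, so $t\mapsto p(t)$ is continuous.

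Finally, since $\Lambda_t$ has a density, $\Lambda_t*h_\eta\to\Lambda_t$ in $\mathbb L^1$ a.s. as $\eta\to0$. Thus (3.5) follows from (3.6) by bounded convergence. □

## 4 CONVERGENCE OF THE MOLLIFIED EMPIRICAL MEASURES

Let $\mathbf P=\lim_k\mathbf P^{n_k,\delta_k}$ be a joint limit. Then $n_k\to\infty$ by (1.6), so Proposition 3.2 applies. By Lemma 2.1 and Skorohod's theorem, there are random flows $\hat\Lambda^k$ and $\hat\Lambda$ on one probability space, with laws $\mathbf P^{n_k,\delta_k}$ and $\mathbf P$, such that

$$\hat\Lambda^k\to\hat\Lambda\quad\text{in }\Omega_{\mathcal P},\quad\text{almost surely}.\tag{4.1}$$

We write $\hat{\mathbf P}$ and $\hat{\mathbf E}$ for the probability and expectation on that space.

**Proposition 4.1** | *For every $t\in(0,T]$, we have $\hat{\mathbf E}\|\hat\Lambda^k_t*h_{\delta_k}-\hat\Lambda_t\|_1\to0$ as $k\to\infty$.*

**Proof** Fix a ball $D$ and $0<\varepsilon\le1$. For $k$ so large that $\delta_k\le\varepsilon$, write

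$$\hat\Lambda^k_t*h_{\delta_k}-\hat\Lambda_t=\hat\Lambda^k_t*(h_{\delta_k}-h_\varepsilon)+(\hat\Lambda^k_t-\hat\Lambda_t)*h_\varepsilon+(\hat\Lambda_t*h_\varepsilon-\hat\Lambda_t).$$

Applying (3.1) to the first term and (3.5) to the third gives

$$\hat{\mathbf E}\|\hat\Lambda^k_t*h_{\delta_k}-\hat\Lambda_t\|_{\mathbb L^1(D)}\le c\,t^{-1/2}\varepsilon^\alpha+c\,\Big(\frac{|D|}{n_k\delta_k^d}\Big)^{1/2}+\hat{\mathbf E}\|(\hat\Lambda^k_t-\hat\Lambda_t)*h_\varepsilon\|_1.$$

As $k\to\infty$, the second term on the right vanishes by (1.6). The last vanishes by (1.1), (4.1) and bounded convergence. Since $\varepsilon$ is arbitrary, the left-hand side tends to $0$.

Any two probability densities $f,g$ satisfy

$$\|f-g\|_1=2\int(g-f)^+\,\mathrm dx\le2\|f-g\|_{\mathbb L^1(D)}+2\int_{D^c}g\,\mathrm dx.$$

Hence $\limsup_k\hat{\mathbf E}\|\hat\Lambda^k_t*h_{\delta_k}-\hat\Lambda_t\|_1\le2\,\hat{\mathbf E}[\hat\Lambda_t(D^c)]$. The right-hand side tends to $0$ as $D\uparrow\mathbb R^d$. □

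**Remark 4.2** | The same argument recovers [6, Lem. 1.8], although we do not need it. Suppose that $\mathbf P^{\infty,k}\to\mathbf P$ on $\Omega$ along a subsequence, and let $\tilde\Lambda^k\to\tilde\Lambda$ be a Skorohod representation on $\Omega_{\mathcal P}$. All these laws satisfy (3.5), so

$$\tilde{\mathbf E}\|\tilde\Lambda^k_t-\tilde\Lambda_t\|_1\le c\,t^{-1/2}\varepsilon^\alpha+\tilde{\mathbf E}\|(\tilde\Lambda^k_t-\tilde\Lambda_t)*h_\varepsilon\|_1.$$

As above, the left-hand side tends to $0$ for each $t>0$. Since the norm is at most $2$, we get $\tilde{\mathbf E}\int_0^T\|\tilde\Lambda^k_t-\tilde\Lambda_t\|_1^p\,\mathrm dt\to0$ for all $1\le p<\infty$. The laws therefore also converge on $\mathbb L^p([0,T];\mathbb L^1)$.

## 5 THE LIMITING MARTINGALE PROBLEM

The last ingredient is deterministic. It is the only place where Assumption 1.3 is used.

**Lemma 5.1** | *Let $\delta_k\to0$ and $\lambda_k\to\lambda$ in $\mathcal P$. Suppose that $\lambda$ has a density and that $f_k:=\lambda_k*h_{\delta_k}\to\lambda$ in $\mathbb L^1$. Then for all $t\in[0,T]$ and $\phi\in\mathcal S$,*

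$$\mathscr A^{\delta_k}_t(\lambda_k)[\phi]\to\mathscr A_t(\lambda)[\phi]\qquad\text{and}\qquad\mathscr Q_t(\lambda_k)[\phi,\phi]\to\mathscr Q_t(\lambda)[\phi,\phi].$$

**Proof** By (H), the functions $a_t(\lambda_k)$ and $\bar\sigma_t(\lambda_k)$ converge uniformly to the bounded continuous functions $a_t(\lambda)$ and $\bar\sigma_t(\lambda)$. Since $\lambda_k\to\lambda$ narrowly, this settles $\mathscr Q$ and the second-order part of $\mathscr A^{\delta_k}$.

For the drift, note that $|\nabla\phi(x)-\nabla\phi(y)|\le c_\phi\delta_k$ whenever $h_{\delta_k}(x-y)\ne0$. Using the symmetry of $h$ and then $\|f_k-\lambda\|_1\to0$, we find

$$\begin{aligned}\lambda_k[b^{\delta_k}_t(f_k)\cdot\nabla\phi]&=\iint b_t(y,f_k)\cdot\nabla\phi(x)\,h_{\delta_k}(x-y)\,\mathrm dy\,\lambda_k(\mathrm dx)\\&=\int b_t(y,f_k)\cdot\nabla\phi(y)\,f_k(y)\,\mathrm dy+O(\delta_k)\\&=\lambda[b_t(f_k)\cdot\nabla\phi]+o(1).\end{aligned}$$

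By Assumption 1.3, $b_t(f_k)\to b_t(\lambda)$ in $\mathbb L^1_{\rm loc}$. As $\lambda$ has a density, this convergence also holds in $\lambda$-measure. By bounded convergence, the last line tends to $\lambda[b_t(\lambda)\cdot\nabla\phi]$. □

**Proof of Theorem 1.5** By Corollary 2.2, successive cluster points exist and it suffices to treat a joint limit $\mathbf P$. Part 2) is contained in Proposition 3.2. For part 1), recall from Lemma 2.1 that $\mathbf P$ is carried by $\Omega_{\mathcal P}$. Fix $\phi\in\mathcal S$ and take the representation (4.1).

**Step 1** Assumption 1.1 gives $\hat{\mathbf E}|\hat\Lambda^k_0[\phi]-\nu[\phi]|^2\le\|\phi\|_\infty^2/n_k$. Hence $\hat\Lambda_0[\phi]=\nu[\phi]$ a.s. Since $\mathcal S$ is separable, $\Lambda_0=\nu$ holds $\mathbf P$-a.s.

**Step 2** Fix $u\in(0,T]$. By (4.1) and Proposition 4.1, every subsequence has a further subsequence along which $\lambda_k=\hat\Lambda^k_u$ and $\lambda=\hat\Lambda_u$ a.s. satisfy the hypotheses of Lemma 5.1. Therefore

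$$\mathscr A^{\delta_k}_u(\hat\Lambda^k_u)[\phi]\to\mathscr A_u(\hat\Lambda_u)[\phi]\qquad\text{and}\qquad\mathscr Q_u(\hat\Lambda^k_u)[\phi,\phi]\to\mathscr Q_u(\hat\Lambda_u)[\phi,\phi]$$

in probability. All these quantities are bounded by $c_\phi$, so they also converge in $\mathbb L^1(\mathrm du\otimes\mathrm d\hat{\mathbf P})$. Together with (4.1), this shows for every $t$ that

$$M^{\delta_k}_t[\phi](\hat\Lambda^k)\to M_t[\phi](\hat\Lambda)\qquad\text{and}\qquad N^{\delta_k}_t[\phi](\hat\Lambda^k)\to N_t[\phi](\hat\Lambda),$$

boundedly and in probability.

**Step 3** Let $s\le t$, and let $G$ with $|G|\le1$ be a continuous function of finitely many coordinates $\Lambda_u[\psi]$, where $u\le s$ and $\psi\in\mathcal S$. Then $G(\hat\Lambda^k)\to G(\hat\Lambda)$ a.s. By Step 2, we can pass to the limit in (2.1) and obtain

$$\mathbf E^{\mathbf P}\big[(M_t[\phi]-M_s[\phi])G\big]=\mathbf E^{\mathbf P}\big[(N_t[\phi]-N_s[\phi])G\big]=0.$$

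By the monotone class theorem, $M[\phi]$ and $N[\phi]$ are $\mathbf P$-martingales for the natural filtration of $\Lambda$. They are bounded and continuous, so they are also martingales for its right-continuous version $\mathbb F$. Thus $M[\phi]$ is square-integrable, with

$$\langle M[\phi]\rangle_t=\int_0^t\mathscr Q_u(\Lambda_u)[\phi,\phi]\,\mathrm du.$$

Polarization gives the covariations in Definition 1.4. □

## 6 EXAMPLES

**Admissible drifts.** Assumption 1.3 covers the two classes described in [6, Sec. 6]. These are convolutions $b_t(\lambda)=k_t*\lambda$ with a bounded measurable kernel, and Nemytskii drifts $b_t(x,f)=F_t(x,f(x))$ with $F$ bounded and each $F_t$ continuous.

**The first moment is needed for $\mathsf d=\mathbb W_1$.** Let $d=1$ and $b=\bar\sigma=0$. Set $\sigma(\lambda)=1$ if $\lambda$ has a finite first moment, and $\sigma(\lambda)=2$ otherwise. Then (E) and (H) hold, even on all of $\mathbf M_1^+$ if $\mathbb W_1$ is allowed to be infinite.

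Let $\nu$ be the Cauchy law. Empirical measures have finite first moments, so the particles are independent Brownian motions. The only limit is the deterministic flow $\Lambda_t=\nu*\mathcal N(0,t)$, which satisfies $\partial_t\Lambda=\frac12\partial_x^2\Lambda$. But $\Lambda_t$ has no first moment, so the martingale problem requires $\partial_t\Lambda=2\,\partial_x^2\Lambda$.

**The regime (1.6) is sharp for Proposition 4.1.** For $b=\bar\sigma=0$ and $\sigma=I$, the function $\mu_t*h_{\delta_n}$ is the kernel density estimator of an i.i.d. sample of size $n$. By Devroye [8], it is consistent in $\mathbb L^1$ if and only if $\delta_n\to0$ and $n\delta_n^d\to\infty$.

## 7 DISCUSSION AND RELATED WORK

The theorem for successive cluster points and the approximation (1.2) are Crowell's [6]. So is the idea of using regularity to upgrade narrow convergence to convergence of densities.

The freezing argument goes back to Fournier and Printems [10]. Debussche and Romito [7] and Romito [17] balanced its error against Gaussian smoothing to obtain Besov regularity based on $\mathbb L^1$, and Bally and Caramellino [1] developed this into an interpolation method. The use of conditionally independent frozen particles in the presence of common noise is from [4]. Our bound for $I_3$ is the usual variance bound of kernel density estimation. The splitting in Proposition 4.1 is the one behind the Kolmogorov–Riesz compactness criterion.

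What we add is the inequality (3.1) at finite $n$, and the observation that it suffices for the whole theorem. The table shows what this replaces.

| Ingredient of the original proof | Here |
|---|---|
| Joint limit of a two-parameter family of frozen empirical measures, followed by an interpolation theorem for random bounds [4] | One time step $\tau$ for each scale, and the geometric series (3.7) |
| Identification of the limit $n\to\infty$ at fixed $\delta$ ([5] and [6, Prop. 2.8]) | Not needed, by Corollary 2.2 |
| Hölder-continuity in time of the densities [6, Prop. 4.1] | Not needed, since we argue at fixed times |
| Tightness in $\mathbb L^p([0,T];\mathbb L^1)$ and locally uniform convergence of the densities [6, Lem. 4.4 and Prop. 4.5] | The triangle inequality in Proposition 4.1 |
| Estimates of the drift using $\mathbb L^r$-bounds on the densities [6, Lems. 5.4–5.6] | The deterministic Lemma 5.1 |

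Joint limits in $n$ and $\delta$ belong to the theory of moderate interaction begun by Oelschläger [16]. With common noise, Knorst, Olivera and de Souza [15] obtain rates for singular kernels, and Djete [9] studies mean field games in which the common noise is additive. Hammersley, Šiška and Szpruch [12] develop a weak solution theory for McKean–Vlasov SDEs with common noise. Without common noise, Barbu and Röckner [2] solve density-dependent equations through the nonlinear Fokker–Planck equation, and Hao, Röckner and Zhang [13] do so through an Euler scheme and heat kernel bounds.

As in [6], uniqueness for $\mathrm{MP}(\nu,\mathscr A,\mathscr Q)$ is not addressed. When it holds, Lemma 2.1 and Theorem 1.5 show that $\mathbf P^{n_k,\delta_k}$ converges to the solution along every sequence satisfying (1.6).
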